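\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Gauge theory on all Lie-algebraic quantum space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a $U(N)$ gauge theory on every quantum space-time with commutation relations $[x^\mu,x^\nu]=i\theta^{\mu\nu}+ic^{\mu\nu}{}_\lambda x^\lambda$, in any dimension $d$. Neither a Drinfeld twist nor a cyclic integral is required. The potential has $d$ hermitian components and the gauge transformations compose with the full star-product. The action is real and gauge invariant, its quadratic part is exactly the Maxwell action, and its commutative limit is the Yang-Mills action. The construction holds to all orders in the coupling. It is exact in the deformation parameters for solvable Lie algebras, and holds to all orders in them otherwise. When the spatial coordinates commute and time acts on them by an arbitrary real matrix, we also obtain a convergent action in closed form. This family contains the $\rho$-Minkowski model of Maris and Wallet and provides an exactly gauge invariant action on the four-dimensional $\kappa$-Minkowski space-time.
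\end{abstract}

\newpage
\section{Introduction}\label{sec:intro}

Several approaches to Quantum Gravity suggest that space-time coordinates cease to commute near the Planck scale \cite{DFR}. Many of the models used to explore this possibility have commutation relations
\begin{equation}
[x^\mu,x^\nu]=i\theta^{\mu\nu}+i\,c^{\mu\nu}{}_\lambda\,x^\lambda,\qquad \mu,\nu=0,\dots,d-1,\label{coord}
\end{equation}
with real constants subject to the Jacobi identity. We call these space-times Lie-algebraic. They include the Moyal spaces, $\mathbb{R}^3_\lambda$, the $\kappa$-Minkowski space-time \cite{MR}, the $\rho$-Minkowski space-time and the T-Minkowski family \cite{Mercati,MPW}.

Gauge theories on these spaces have mostly been built case by case; see the reviews \cite{review,overview}. Beyond the Moyal case \cite{SW}, two difficulties arise. The partial derivatives are not derivations of the star-product, so that the usual gauge transformations do not close. Moreover, for a non-unimodular Lie algebra the integral is not cyclic, so that a gauge covariant Lagrangian does not give an invariant action.

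For $\rho$-Minkowski, which is unimodular, Maris and Wallet \cite{MaW} solved the first difficulty with twisted derivations and obtained an invariant action with the Maxwell kinetic term. Meier and van Tongeren \cite{MvT} treated all unimodular Drinfeld twists of the Poincar\'e algebra. Their result has been extended to twists involving conformal generators or supercharges \cite{BM,CGvT}, again under a unimodularity condition which ensures cyclicity. For the non-unimodular $\kappa$-Minkowski space-time, there are actions at low order in $1/\kappa$, see e.g.\ \cite{DJ}, and the exact action of Mathieu and Wallet \cite{MW}, which is gauge invariant only for $d=5$.

For general noncommutativity, Jur\v{c}o, Schupp and Wess \cite{JSW} obtained noncommutative gauge fields as formal series in commutative ones, and the $L_\infty$ bootstrap \cite{BBKL} builds the theory order by order in derivatives. The latter led to Lie-Poisson electrodynamics \cite{KV,KKV,KSS}, which covers arbitrary Lie algebras but replaces star-commutators by Poisson brackets. In that approximation, Kurkov \cite{Kurkov} handled the non-unimodular case with a field-dependent integrating factor. He left open the construction of an action invariant under the full noncommutative gauge algebra, for $\kappa$-Minkowski and other non-cyclic star-products.

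Our aim is to remove the restrictions to twists, to cyclic integrals and to the Poisson approximation. We establish two results.
\begin{enumerate}
\item[(I)] \emph{For every algebra \eqref{coord} and every $N$, the unitary group of the star-product acts on $d$-tuples of hermitian $N\times N$ potentials $A_\mu$ and leaves invariant a real action $S$. The quadratic part of $S$ is exactly the Maxwell action. In the commutative limit, $S$ and the gauge transformations become those of Yang-Mills theory.} Fields and gauge transformations are here formal series in the coupling. The deformation parameters are real numbers if the Lie algebra is solvable, and formal parameters otherwise.
\item[(II)] \emph{If $[x^0,x^j]=-iM_i{}^jx^i$ and $[x^i,x^j]=0$, with $M$ any real matrix, there is an action with the same properties which is given by a convergent closed formula.} It equals the action of \cite{MaW} for $\rho$-Minkowski, and covers $\kappa$-Minkowski in every dimension, including $d=4$.
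\end{enumerate}
For $\rho$- and $\kappa$-Minkowski, these actions satisfy the deformed Poincar\'e invariance condition used in \cite{MaW,MW}.

The method is to use a parallel transporter as the basic field. Describing a connection by transporters and its curvature by triangles is a classical idea \cite{Kock}, with counterparts in quantum group gauge theory \cite{BrM} and in the open Wilson lines of Moyal space \cite{IIKK}. A quantum space-time has no straight segments along which to transport. The new step is a gauge covariant equation which replaces the notion of a straight segment and determines the transporter from $d$ potentials. The same transporter, evaluated at an imaginary displacement, then compensates for the lack of cyclicity.

Section \ref{sec:star} sets up the star-products, their integral and the deformed translations. Section \ref{sec:conn} introduces the connection, its curvature and the gauge transformations. Results (I) and (II) are completed in Section \ref{sec:action} and discussed in Section \ref{sec:concl}.

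\section{Star-products and deformed translations}\label{sec:star}

\subsection{Star-product for a Lie-algebraic space-time}\label{sec:star1}

As in \cite{DS,PW,MaW,MPW}, the star-product is the convolution product of a group of momenta. By \eqref{coord}, $X^\mu=ix^\mu$ and $Z=i$ span a real Lie algebra $\fg_\theta$, which is a central extension of $\fg=\fg_\theta/\mathbb{R}Z$. Let $\cG_\theta$ and $\cG$ be the corresponding simply connected groups, and set
\begin{equation}
\xi^\mu=-\tfrac12\tr\mathrm{ad}\,X^\mu=\tfrac12\,c^{\mu\nu}{}_\nu .
\end{equation}
The algebra $\fg$ is unimodular exactly when $\xi=0$.

We first choose coordinates on $\cG$. \emph{There is an analytic chart $k\mapsto\gamma(k)$, tangent at $k=0$ to $k\mapsto\exp(k_\mu X^\mu)$, such that}
\begin{equation}
\gamma(-k)=\gamma(k)^{-1},\qquad \det\mathrm{Ad}\,\gamma(k)=e^{-2\xi\cdot k},\qquad d\mu=e^{\xi\cdot k}\,d^dk,\label{chart}
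\end{equation}
\emph{where $d\mu$ is a left Haar measure. If $\fg$ is solvable, $\gamma$ is a diffeomorphism of $\mathbb{R}^d$ onto $\cG$.}

This statement does not depend on the basis of $\fg$, and we prove it by induction on $d$. Suppose that $\fg\neq[\fg,\fg]$. Choose an ideal $\fh$ of codimension one and $X^0\notin\fh$, so that $\cG=\mathbb{R}\ltimes\mathcal{H}$. Given a chart $\gamma_{\mathcal H}$ with the properties \eqref{chart}, put
\begin{equation}
\gamma(k_0,\vec k)=e^{k_0X^0/2}\,\gamma_{\mathcal H}(\vec k)\,e^{k_0X^0/2}.\label{palin}
\end{equation}
The first property is clear. The second holds because $\det\mathrm{Ad}$ is a character and $\mathcal H$ acts trivially on $\fg/\fh$. For the third, write $\gamma=e^{k_0X^0}h$ with $h=e^{-k_0X^0/2}\gamma_{\mathcal H}(\vec k)e^{k_0X^0/2}$. The measure $dk_0\,d\mu_{\mathcal H}(h)$ is left invariant, and the conjugation multiplies $d\mu_{\mathcal H}$ by $e^{\xi^0k_0}$, as required. For solvable $\fg$ only this step is ever used, so the chart is global.

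Suppose now that $\fg=[\fg,\fg]$. Then $\xi=0$, and in exponential coordinates $d\mu=j(q)d^dq$ with $j$ even and $j(0)=1$. Near the origin define
\begin{equation}
k=r(q)\,q,\qquad r(q)^d=d\int_0^1dt\ t^{d-1}j(tq).
\end{equation}
This map is odd, and its Jacobian is $r^d+\frac1d\,q\cdot\partial_q(r^d)=j(q)$. This completes the induction.

Reading each exponential in the formula for $\gamma$ as an exponential in $\cG_\theta$ gives a lift $\gamma_\theta$ with $\gamma_\theta(-k)=\gamma_\theta(k)^{-1}$. Define $\oplus$ and $\beta$ by $\gamma_\theta(k)\gamma_\theta(l)=e^{\beta(k,l)Z}\gamma_\theta(k\oplus l)$. Then
\begin{equation}
\begin{gathered}
k\oplus(-k)=0,\qquad \beta(k,-k)=0,\qquad \xi\cdot(k\oplus l)=\xi\cdot k+\xi\cdot l,\\
(-l)\oplus(-k)=-(k\oplus l),\qquad \beta(-l,-k)=-\beta(k,l).
\end{gathered}\label{oplus}
\end{equation}
The star-product of the plane waves $e_k(x)=e^{ik\cdot x}$ is
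\begin{equation}
e_k\star e_l=e^{i\beta(k,l)}\,e_{k\oplus l}.\label{star}
\end{equation}
It is associative, and the terms bilinear in $k$ and $l$ reproduce \eqref{coord}.

Let $\cD_1$ be the space of $N\times N$ matrix functions $f=\int d^dk\,\tilde f(k)e_k$ for which $\tilde f$ is a compactly supported distribution. The product \eqref{star} extends to $\cD_1$ as a twisted convolution. By \eqref{oplus}, pointwise hermitian conjugation $f\mapsto f^\dag$ is an involution. The functions with $\tilde f\in C_c^\infty$ form a two-sided ideal $\cM\subset\cD_1$, in which the fields will take their values.

The commutative limit is obtained by replacing $(c,\theta)$ by $(\ell c,\ell\theta)$. This replaces $k\oplus l$, $\beta(k,l)$ and $\xi$ by
\begin{equation}
\ell^{-1}(\ell k\oplus\ell l),\qquad \ell^{-1}\beta(\ell k,\ell l),\qquad \ell\xi,\label{scale}
\end{equation}
all of which are analytic at $\ell=0$.

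When $\fg$ is not solvable, $\oplus$ is only defined near the origin. We then expand in $\ell$ and extend all function spaces by formal series in $\ell$. At a given order in the coupling, each identity below involves finitely many products of functions with bounded momenta. It therefore holds for small real $\ell$, and hence for the Taylor series. With this convention the two cases can be treated together.

\subsection{Twisted trace}

Define
\begin{equation}
\varphi(f)=\int d^dx\,\tr f=(2\pi)^d\tr\tilde f(0),\qquad (\sigma_sf)(x)=f(x-is\xi),\quad s\in\mathbb{R}.
\end{equation}
Since $\sigma_se_k=e^{s\xi\cdot k}e_k$, each $\sigma_s$ is an automorphism of the star-product, and $(\sigma_sf)^\dag=\sigma_{-s}(f^\dag)$.

The left invariance of $d\mu$ gives $|\det\partial(k\oplus l)/\partial l|=e^{-\xi\cdot k}$, so that $\delta(k\oplus l)=e^{\xi\cdot k}\delta(k+l)$. Hence $\varphi(f\star h)=\int d^dx\,\tr[(\sigma_1f)\,h]$ whenever one of $f,h\in\cD_1$ lies in $\cM$. It follows that
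\begin{equation}
\varphi(f\star h)=\varphi(h\star\sigma_2f),\qquad \varphi(f\star\sigma_1h)=\int d^dx\,\tr(fh).\label{kms}
\end{equation}
The first relation is the twisted cyclicity known from \cite{DS,PW,MPW}.

We will need one consequence. Let $u\in\cD_1$ be unitary, that is $u^\dag\star u=u\star u^\dag=1$. \emph{Then the map}
\begin{equation}
f\ \longmapsto\ \sigma_{-1/2}(u^\dag)\star f\star\sigma_{1/2}(u)\label{modad}
\end{equation}
\emph{preserves the ordinary bilinear form $\int d^dx\,\tr(fh)$ on $\cM$.} Indeed, by the second relation in \eqref{kms}, the form evaluated on the images of $f$ and $h$ is
\begin{equation}
\varphi\big(\sigma_{-1/2}(u^\dag)\star f\star\sigma_{1/2}(u\star u^\dag)\star\sigma_1h\star\sigma_{3/2}(u)\big).
\end{equation}
By the first relation, this equals $\varphi\big(f\star\sigma_1h\star\sigma_{3/2}(u\star u^\dag)\big)=\int d^dx\,\tr(fh)$.

\subsection{Deformed translations}

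Let $\cD_2$ and $\cD_3$ be the spaces of matrix functions $f(x,y)$ and $f(x,y,z)$ whose Fourier transforms are compactly supported distributions. The variables $y,z\in\mathbb{R}^d$ represent displacements. The star-product acts on all variables, with the phase $\beta$ attached to $x$ only:
\begin{equation}
e^{i(k\cdot x+q\cdot y+r\cdot z)}\star e^{i(k'\cdot x+q'\cdot y+r'\cdot z)}
=e^{i\beta(k,k')}\,e^{i((k\oplus k')\cdot x+(q\oplus q')\cdot y+(r\oplus r')\cdot z)}.\label{star3}
\end{equation}
The involution is again pointwise hermitian conjugation. By the Paley-Wiener-Schwartz theorem, these spaces consist of entire functions. They are stable under differentiation, under multiplication by polynomials and under $f\mapsto\int_0^1dt\,f(x,ty)$.

The following three properties can be read off from \eqref{star3}.
\begin{enumerate}
\item[(T1)] The substitutions $f(x)\mapsto f(x+y)$, $f(x,y)\mapsto f(x+y,z)$ and $f(x,y)\mapsto f(x,y+z)$ are $*$-homomorphisms. So are the inclusions $\cD_1\subset\cD_2\subset\cD_3$ and the restrictions to $y=0$ or $z=0$.
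\item[(T2)] The evaluation $f(x,y)\mapsto f(x,-is\xi)$ is a homomorphism, because $q\mapsto e^{s\xi\cdot q}$ is a character.
\item[(T3)] Left or right star-multiplication by a function of $x$ alone commutes with differentiation in $y,z$, with pointwise multiplication by $y,z$, and with evaluation at fixed $y,z$.
\end{enumerate}
For instance, the first statement of (T1) is $e^{ik\cdot(x+y)}\star e^{il\cdot(x+y)}=e^{i\beta(k,l)}e^{i(k\oplus l)\cdot(x+y)}$. Thus a translation preserves the star-product when the displacement is itself noncommutative. This property takes the place of the Leibniz rule.

\section{Connection and curvature}\label{sec:conn}

Let $g$ be the coupling, treated as a formal parameter, so that all star-exponentials and star-logarithms below are well defined. The gauge group is
\begin{equation}
\mathcal U=\{u\in1+g\cM[[g]]\ :\ u^\dag\star u=u\star u^\dag=1\}.
\end{equation}
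A \emph{transporter} is a unitary element $W\in1+g\cD_2[[g]]$ with $W(x,0)=1$. Equivalently, $W=\exp_\star(iw)$ with $w\in g\cD_2[[g]]$ hermitian and $w(x,0)=0$. Its \emph{potential} is the hermitian field
\begin{equation}
A_\mu(x)=\partial_{y^\mu}w(x,y)\big|_{y=0}.\label{pot}
\end{equation}
By (T1), the formula
\begin{equation}
W^u(x,y)=u^\dag(x)\star W(x,y)\star u(x+y)\label{Wu}
\end{equation}
defines a transporter for each $u\in\mathcal U$, and $(W^u)^v=W^{u\star v}$.

The holonomy of $W$ around a triangle, and its logarithm, are
\begin{equation}
\Omega(x,y,z)=W(x,y)\star W(x+y,z)\star W^\dag(x,y+z),\qquad \Theta=-i\log_\star\Omega.\label{Omega}
\end{equation}
By (T1), $\Omega$ is unitary and $\Theta$ is hermitian. Under \eqref{Wu}, the factors $u(x+y)$ and $u(x+y+z)$ cancel against their adjoints in $\Omega$. Therefore
\begin{equation}
\Theta^u(x,y,z)=u^\dag(x)\star\Theta(x,y,z)\star u(x).\label{Thetau}
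\end{equation}

A general transporter contains many more fields than $A_\mu$. To eliminate them, we call $W$ \emph{straight} if
\begin{equation}
y^\mu\,\partial_{z^\mu}\Theta(x,y,z)\big|_{z=0}=0,\label{straight}
\end{equation}
where the multiplication by $y^\mu$ is pointwise. In the commutative case, this says that extending a segment infinitesimally along itself produces no holonomy. Since $u$ in \eqref{Thetau} depends only on $x$, (T3) shows that \emph{gauge transformations preserve straightness}.

We now show that \emph{every $d$-tuple of hermitian elements $A_\mu\in g\cD_1[[g]]$ is the potential of exactly one straight transporter $W[A]$}. For any transporter, the Baker-Campbell-Hausdorff formula and (T1) give
\begin{equation}
\Theta=w(x,y)+w(x+y,z)-w(x,y+z)+B[w].\label{bch}
\end{equation}
The remainder $B[w]$ is hermitian and at least quadratic in $w$:
\begin{equation}
B[w]=\tfrac i2\big[w(x,y),w(x+y,z)\big]_\star-\tfrac i2\big[w(x,y)+w(x+y,z),\,w(x,y+z)\big]_\star+\dots
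\end{equation}
Put $b_\mu[w](x,y)=\partial_{z^\mu}B[w]|_{z=0}$. Restriction to $y=0$ is a homomorphism, so $\Omega(x,0,z)=1$. The linear terms in \eqref{bch} also vanish at $y=0$. Hence
\begin{equation}
b_\mu[w](x,0)=0.\label{b0}
\end{equation}
In this notation, \eqref{straight} reads
\begin{equation}
y^\mu\partial_{y^\mu}w(x,y)=y^\mu\big(A_\mu(x+y)+b_\mu[w](x,y)\big).
\end{equation}
Since $w(x,0)=0$, integration along the rays $t\mapsto ty$ shows that this is equivalent to
\begin{equation}
w(x,y)=y^\mu\int_0^1dt\ \big(A_\mu(x+ty)+b_\mu[w](x,ty)\big).\label{rec}
\end{equation}
Now regard $A_\mu$ as given. The coefficient of $g^n$ in $b_\mu[w]$ involves only the coefficients of $g^m$ in $w$ with $m<n$. Thus \eqref{rec} has a unique solution in $g\cD_2[[g]]$. This solution vanishes at $y=0$ and is hermitian, by induction on $n$. By \eqref{b0}, its potential \eqref{pot} is the given $A_\mu$. It is therefore straight, which proves the claim.

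The gauge transform of a potential can now be defined by
\begin{equation}
W[A^u]=W[A]^u,\qquad\text{that is}\qquad A^u_\mu=-i\,\partial_{y^\mu}\log_\star\big(W[A]^u\big)\big|_{y=0}.\label{Au}
\end{equation}
Because $A\mapsto W[A]$ is a bijection onto the straight transporters,
\begin{equation}
(A^u)^v=A^{u\star v}.\label{closure}
\end{equation}
In particular, infinitesimal gauge transformations close on the full star-commutator, off shell and with field-independent parameters.

The field strength is
\begin{equation}
F_{\mu\nu}(x)=\big(\partial_{y^\mu}\partial_{z^\nu}-\partial_{y^\nu}\partial_{z^\mu}\big)\Theta(x,y,z)\big|_{y=z=0},\label{F}
\end{equation}
with $\Theta$ computed from $W[A]$. It is hermitian. From \eqref{Thetau} with (T3), and from \eqref{bch}, we obtain respectively
\begin{equation}
F^u_{\mu\nu}=u^\dag\star F_{\mu\nu}\star u,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+O(A^2).\label{Fu}
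\end{equation}

To integrate these fields, we need their structure when $A_\mu\in g\cM[[g]]$, which we assume from now on. Call a function of $k=(k_1,\dots,k_n)$, $y$ and $z$ \emph{elementary} if it is a finite sum of terms
\begin{equation}
\int_{[0,1]^m}d^ms\ a(k,s)\,y^\alpha z^{\alpha'}\,e^{iq(k,s)\cdot y+ir(k,s)\cdot z},
\end{equation}
with $a,q,r$ smooth, $q,r$ real, and $\alpha,\alpha'$ multi-indices. Monomials times plane waves are momentum derivatives of plane waves, so the star-product in $y,z$ preserves this class. So do the substitution $y\to y+z$, differentiation, restriction to $z=0$ and the radial integral in \eqref{rec}. The substitution $x\to x+y$ multiplies $e_{k_1}\star\dots\star e_{k_n}$ by $e^{i(k_1\oplus\dots\oplus k_n)\cdot y}$.

By induction in \eqref{rec}, the terms of degree $n\ge1$ in $A$ of $w$, $W$ and $\Theta$ therefore have the form
\begin{equation}
\int\prod_{j=1}^nd^dk_j\ \tilde A_{\mu_1}(k_1)\cdots\tilde A_{\mu_n}(k_n)\ (e_{k_1}\star\dots\star e_{k_n})(x)\ v^{\mu_1\dots\mu_n}(k;y,z),\label{vertex}
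\end{equation}
with $v$ elementary. Use $k_1\oplus\dots\oplus k_n$ as integration variable in place of $k_n$. This shows that \eqref{vertex} and its derivatives in $y,z$ belong to $\cM$ for any fixed complex $y,z$. Hence $F_{\mu\nu}\in g\cM[[g]]$. The same argument, with $u-1$ and $u^\dag-1$ included among the fields, gives $A^u_\mu\in g\cM[[g]]$. After the rescaling \eqref{scale}, the kernels $v$ are also smooth in $\ell$.

Finally, consider the case $c=0$, which covers both ordinary space-time and the Moyal spaces. The variables $y,z$ are then commutative. The usual Wilson line, defined by
\begin{equation}
\frac{d}{dt}W(x,ty)=W(x,ty)\star iy^\mu A_\mu(x+ty),\qquad W(x,0)=1,
\end{equation}
has potential $A_\mu$ and satisfies $\Omega(x,y,sy)=1$ for all real $s$. It is straight, so it equals $W[A]$. Insert its expansion $W=1+iy^\mu A_\mu+\frac12y^\mu y^\nu(i\partial_\mu A_\nu-A_\mu\star A_\nu)+\dots$ in \eqref{Au} and \eqref{F}. The result is
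\begin{equation}
A^u_\mu=u^\dag\star A_\mu\star u-iu^\dag\star\partial_\mu u,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]_\star\qquad(c=0).\label{moyal}
\end{equation}

\section{Gauge theory models}\label{sec:action}

\subsection{Gauge invariant action}\label{sec:general}

For $\xi\ne0$, the covariance of $F_{\mu\nu}$ is not enough to make $\varphi(F_{\mu\nu}\star F^{\mu\nu})$ invariant, because $\varphi$ is not a trace. We correct this by transporting the field strength along the imaginary vector $-i\xi/2$:
\begin{equation}
U(x)=W[A]\big(x,-\tfrac i2\xi\big),\qquad \widehat F_{\mu\nu}=U^\dag\star F_{\mu\nu}\star U.\label{U}
\end{equation}
The element $U$ is an analogue of an analytically continued Connes cocycle \cite{Connes}. It equals $1$ in the unimodular case. Raising indices with a constant metric of any signature, we define
\begin{equation}
S[A]=\frac1{4g^2}\int d^dx\ \tr\big(\widehat F_{\mu\nu}\,\widehat F^{\mu\nu}\big)=\frac1{4g^2}\,\varphi\big(\widehat F_{\mu\nu}\star\sigma_1\widehat F^{\mu\nu}\big).\label{S}
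\end{equation}

The field $\widehat F_{\mu\nu}$ is hermitian and belongs to $g\cM[[g]]$. Thus $S$ is real, and finite at each order in $g$.

To prove gauge invariance, evaluate \eqref{Wu} at $y=-i\xi/2$. By (T2), this gives $U^u=u^\dag\star U\star\sigma_{1/2}(u)$. Together with \eqref{Fu}, we find
\begin{equation}
\widehat F^u_{\mu\nu}=\sigma_{-1/2}(u^\dag)\star\widehat F_{\mu\nu}\star\sigma_{1/2}(u).
\end{equation}
This is the map \eqref{modad}. Hence
\begin{equation}
S[A^u]=S[A]\qquad\text{for all }u\in\mathcal U.
\end{equation}

Since $U=1+O(A)$, the second relation in \eqref{Fu} shows that the quadratic part of $S$ is
\begin{equation}
S_{\rm kin}=\frac1{4g^2}\int d^dx\ \tr\,(\partial_\mu A_\nu-\partial_\nu A_\mu)(\partial^\mu A^\nu-\partial^\nu A^\mu),\label{kin}
\end{equation}
for all values of $c$ and $\theta$. The vertices depend smoothly on $\ell$. At $\ell=0$ one has $U=1$, and \eqref{moyal} holds with the pointwise product, so the commutative limit is Yang-Mills theory. This completes the proof of result (I).

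It is useful to compare with the Poisson approximation. Take $N=1$ and $u=\exp_\star(i\epsilon)$ with $\epsilon$ infinitesimal. Up to double commutators, \eqref{Wu} gives
\begin{equation}
\delta w=\epsilon(x+y)-\epsilon(x)+\tfrac i2\big[w,\epsilon(x)+\epsilon(x+y)\big]_\star .
\end{equation}
At first order in $\ell$, the commutator in $\cD_2$ is $[f,h]_\star=i\ell\{f,h\}+i\ell c^{\nu\lambda}{}_\mu y^\mu\,\partial_{y^\nu}f\,\partial_{y^\lambda}h$, where $\{\,,\}$ is the Poisson bracket in $x$ associated with \eqref{coord}. To the same order, $U=1+\frac\ell2\,\xi\cdot A$. Therefore
\begin{align}
\delta A_\mu&=\partial_\mu\epsilon+\ell\{\epsilon,A_\mu\}-\tfrac\ell2\,c^{\nu\lambda}{}_\mu A_\nu\,\partial_\lambda\epsilon+O(\ell^2),\\
S&=\frac1{4g^2}\int d^dx\ \big(1+\ell\,c^{\alpha\beta}{}_\beta A_\alpha\big)F_{\mu\nu}F^{\mu\nu}+O(\ell^2).
\end{align}
Up to conventions, these are the first terms of the Lie-Poisson gauge transformations \cite{KV,KKV} and of the integrating factor of \cite{Kurkov}.

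\subsection{Closed form for a family containing $\rho$- and $\kappa$-Minkowski}\label{sec:closed}

We now consider the algebras
\begin{equation}
[x^0,x^j]=-iM_i{}^j\,x^i,\qquad [x^i,x^j]=0,\qquad i,j=1,\dots,d-1,
\end{equation}
where $M$ is any real matrix. We extend $M$ to a $d\times d$ matrix whose row and column of index $0$ vanish. In the chart \eqref{palin}, one has $\beta=0$ and
\begin{equation}
k\oplus l=e^{-l_0M/2}k+e^{k_0M/2}l,\qquad \xi^0=-\tfrac12\tr M,\qquad \xi^j=0.\label{oplusM}
\end{equation}
In this family $P_0$ is a derivation, where $P_\mu=-i\partial_\mu$. We can then start from a twisted connection of the kind used in \cite{MW,MaW}, and transport it in the time direction only. No formal parameter occurs in this subsection.

We first enlarge $\cM$. Let $\omega(k)=e^{C|k_0|}+|\vec k|$ with $C=1+\|M\|+|\xi^0|$, in fixed units. By \eqref{oplusM}, $\omega(k\oplus l)\le\omega(k)\omega(l)$. Let $\cB\supset\cM$ be the complete space of functions $f$ for which $\tilde f$ is continuous and all the norms
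\begin{equation}
\|f\|_m=\int d^dk\ \omega^m|\tilde f|,\qquad \|f\|'_m=\sup_k\ \omega^m|\tilde f|,\qquad m\in\mathbb{N},
\end{equation}
are finite. The Fourier transform of $f\star h$ at $p$ is $\int d^dk\,e^{\xi\cdot k}\tilde f(k)\,\tilde h((-k)\oplus p)$. Hence
\begin{equation}
\|f\star h\|_m\le\|f\|_m\|h\|_m,\qquad \|f\star h\|'_m\le\|f\|_{m+1}\|h\|'_m.\label{norms}
\end{equation}
Thus $\cB$ is a $*$-algebra of square integrable functions, on which $P_\mu$ and $e^{aP_0}$, $a\in\mathbb{C}$, act continuously. With $\varphi(f)=(2\pi)^d\tr\tilde f(0)$, the proofs of \eqref{kms} and of the invariance under \eqref{modad} apply unchanged. We take hermitian potentials $A_\mu\in\cB$ and unitary gauge transformations $u\in1+\cB$.

We use the following convention. A matrix function of $M$ acts on the vector index of the expression in which it appears, whichever factor of a star-product it is attached to. Since these matrices commute, no ambiguity arises. With $R=e^{MP_0/2}$, \eqref{oplusM} gives
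\begin{equation}
P(f\star h)=Pf\star R^{-1}h+Rf\star Ph,\qquad R(f\star h)=Rf\star Rh,\qquad (Rf)^\dag=R^{-1}f^\dag.\label{leib}
\end{equation}
For example, the component $\mu$ of $Pf\star R^{-1}h$ is $P_\nu f\star(R^{-1})_\mu{}^\nu h$. The involution does not transpose space-time indices.

Define the connection and its gauge transform by
\begin{equation}
\nabla h=Ph+A\star R^{-1}h,\qquad \nabla^uh=Ru^\dag\star\nabla(u\star h).
\end{equation}
By \eqref{leib}, $\nabla^u$ is the connection with potential
\begin{equation}
A^u=Ru^\dag\star A\star R^{-1}u+Ru^\dag\star Pu.\label{AuM}
\end{equation}
The first term is hermitian. The adjoint of the second is $-Pu^\dag\star R^{-1}u$, which equals the second term because $P(u^\dag\star u)=0$. So $A^u$ is hermitian. The operator $D=R^{-1}\nabla$ transforms by conjugation, $D^uh=u^\dag\star D(u\star h)$, which implies \eqref{closure}.

To compute the curvature, let the labels $(1)$ and $(2)$ denote the two slots of a tensor. By \eqref{leib},
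\begin{equation}
\begin{aligned}
R_{(1)}R_{(2)}D_{(1)}D_{(2)}h={}&P_{(1)}P_{(2)}h+R_{(1)}A_{(2)}\star R_{(2)}^{-1}P_{(1)}h+R_{(2)}A_{(1)}\star R_{(1)}^{-1}P_{(2)}h\\
&+\big(P_{(1)}A_{(2)}+R_{(2)}A_{(1)}\star R_{(1)}^{-1}A_{(2)}\big)\star R_{(1)}^{-1}R_{(2)}^{-1}h.
\end{aligned}
\end{equation}
The right-hand side of the first line is symmetric in the two slots. Put $\bM=M\otimes1+1\otimes M$ and $\bR=e^{\bM P_0/2}$. Antisymmetrising, we get $i\bR[D_{(1)},D_{(2)}]h=H\star\bR^{-1}h$, where
\begin{equation}
H_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i\big(R_\nu{}^\beta A_\alpha\star(R^{-1})_\mu{}^\alpha A_\beta-(\mu\leftrightarrow\nu)\big).\label{H}
\end{equation}
The involution exchanges the two terms in the bracket, so $H_{\mu\nu}$ is hermitian. The conjugation law of $D$ gives
\begin{equation}
H^u=\bR u^\dag\star H\star\bR^{-1}u.\label{Hu}
\end{equation}

It remains to convert \eqref{Hu} into the law \eqref{modad}. Introduce the commuting real matrices
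\begin{equation}
L=\tfrac12(\bM+\xi^0),\qquad a(s)=-\tfrac12\bM+sL,\qquad 0\le s\le1,
\end{equation}
so that $e^{a(0)P_0}=\bR^{-1}$ and $e^{a(1)P_0}=\sigma_{1/2}$. Define the Wilson line
\begin{equation}
K(s)=\sum_{n\ge0}L^n\int_{0\le s_1\le\dots\le s_n\le s}d^ns\ \ e^{a(s_1)P_0}A_0\star\dots\star e^{a(s_n)P_0}A_0,\qquad K=K(1).\label{K}
\end{equation}
By \eqref{norms}, in each norm of $\cB$ the $n$-th term is bounded by $C_1^{\,n}/n!$, with $C_1$ depending on the norm and on $A_0$. The series therefore converges for every $A_0\in\cB$. It is the unique solution of
\begin{equation}
\partial_sK(s)=L\,K(s)\star e^{a(s)P_0}A_0,\qquad K(0)=1.\label{ode}
\end{equation}
The time component of \eqref{AuM} reads $u\star A_0^u=A_0\star u+P_0u$. It follows that $e^{a(0)P_0}u^\dag\star K(s)\star e^{a(s)P_0}u$ solves \eqref{ode} with $A_0$ replaced by $A_0^u$. By uniqueness,
\begin{equation}
K^u=\bR^{-1}u^\dag\star K\star\sigma_{1/2}(u),\qquad (K^u)^\dag=\sigma_{-1/2}(u^\dag)\star K^\dag\star\bR u.\label{Ku}
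\end{equation}

Set $\widehat H=K^\dag\star H\star K$. Explicitly, $K$ can be written as a finite sum $\sum_p\bM^pK_p$ with $K_p\in\mathbb{C}+\cB$, and then $\widehat H=\sum_{p,q}\bM^{p+q}\,K_p^\dag\star H\star K_q$. This shows that $\widehat H_{\mu\nu}$ is hermitian and antisymmetric. By \eqref{Hu} and \eqref{Ku}, it transforms according to \eqref{modad}. Consequently
\begin{equation}
S_M[A]=\frac1{4g^2}\int d^dx\ \tr\big(\widehat H_{\mu\nu}\,\widehat H^{\mu\nu}\big)\label{SM}
\end{equation}
\emph{is finite, real and gauge invariant, for every $M$ and every $d$.} It is non-negative for a Euclidean metric. Its quadratic part is \eqref{kin}, since $K=1+O(A)$. As $M\to0$, one has $R\to1$ and $K\to1$, and Yang-Mills theory is recovered. To complete result (II), we examine the two special cases.

For $\rho$-Minkowski, take $d=4$, $N=1$ and the Minkowski or Euclidean metric. The only non-zero entries of $M$ are $M_1{}^2=-M_2{}^1=\rho$. Then $\xi=0$ and $\varphi$ is a trace. Relabelling the plane waves by $p=e^{k_0M/2}k$ turns \eqref{oplusM} into the law $p\oplus q=p+e^{p_0M}q$ used in \cite{MaW}, and preserves $\varphi$. The derivations, potential and field strength of \cite{MaW} are then $RP$, $RA$ and $-i\bR H$. Its twists are the eigenvalues of $R^2$, and its twisted hermiticity condition is $A^\dag=A$.

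A unitary change of frame in the $(1,2)$ plane diagonalises $\bM$, with eigenvalues $i\vartheta$, $\vartheta\in\mathbb{R}$. On such a component, $L=i\vartheta/2$ and $e^{a(s)P_0}$ is a real time translation. The solution $K_\vartheta$ of \eqref{ode} is then unitary, and $\widehat H_\vartheta=(K_{-\vartheta})^\dag\star H_\vartheta\star K_\vartheta$. The Wilson lines therefore cancel in $\varphi(\widehat H_\vartheta^\dag\star\widehat H_\vartheta)$. Since $\bR$ also acts on each component by a real time translation,
\begin{equation}
S_M=\frac1{4g^2}\,\varphi\big((\bR H)_{\mu\nu}^\dag\star(\bR H)^{\mu\nu}\big).
\end{equation}
This is the action of \cite{MaW}, with the indices contracted in an orthonormal frame.

For $\kappa$-Minkowski, $[x^0,x^j]=\frac i\kappa x^j$, so that $M=-1/\kappa$ on spatial indices and $\xi^0=(d-1)/2\kappa$. With $E=e^{-P_0/2\kappa}$, \eqref{H} becomes
\begin{equation}
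\begin{aligned}
H_{0j}&=\partial_0A_j-\partial_jA_0+i\big(EA_0\star A_j-A_j\star E^{-1}A_0\big),\\
H_{ij}&=\partial_iA_j-\partial_jA_i+i\big(EA_i\star E^{-1}A_j-EA_j\star E^{-1}A_i\big).
\end{aligned}
\end{equation}
The matrix $L$ is a number on each type of component:
\begin{equation}
L=\frac{d-3}{4\kappa}\ \text{ on }H_{0j},\qquad L=\frac{d-5}{4\kappa}\ \text{ on }H_{ij}.\label{lengths}
\end{equation}
The magnetic Wilson line is thus trivial precisely for $d=5$, the dimension singled out in \cite{MW}. In four dimensions, the invariant action is \eqref{SM} with
\begin{equation}
\widehat H_{0j}=K_+^\dag\star H_{0j}\star K_+,\qquad \widehat H_{ij}=K_-^\dag\star H_{ij}\star K_-,
\end{equation}
where $K_\pm$ is given by \eqref{K} with $L=\pm\frac1{4\kappa}$ and $a(s)=\frac{3\mp(1-s)}{4\kappa}$. There is no conflict with \cite{MW}, where the action is assumed to be polynomial in the curvature.

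\subsection{Deformed Poincar\'e invariance of the actions}\label{sec:poinc}

In \cite{MaW,MW}, an action $\int d^dx\,\mathcal L$ is called invariant under a deformed Poincar\'e Hopf algebra, with counit $\varepsilon$, if
\begin{equation}
\int d^dx\ h\triangleright\mathcal L=\varepsilon(h)\int d^dx\ \mathcal L\label{inv}
\end{equation}
for every $h$ in that Hopf algebra. This identity is known to hold for every $\mathcal L$ with $\tilde{\mathcal L}\in C_c^\infty$, both for $\rho$-Minkowski \cite{MaW} and for $\kappa$-Minkowski \cite{DS,PW,MW}. These references label plane waves by $p=e^{k_0M/2}k$. This relabelling has unit Jacobian at the origin, so it preserves the integral as well as $\cM$.

By \eqref{kms}, the actions \eqref{S} and \eqref{SM} are proportional to the integrals of $\tr(\widehat F_{\mu\nu}\star\sigma_1\widehat F^{\mu\nu})$ and $\tr(\widehat H_{\mu\nu}\star\sigma_1\widehat H^{\mu\nu})$. For potentials in $\cM$, these densities have Fourier transforms in $C_c^\infty$ at each order in $A$, so they satisfy \eqref{inv} at each order. In the sense of \cite{MW}, gauge invariance and $\kappa$-Poincar\'e invariance are therefore compatible in every dimension.

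Condition \eqref{inv} is a property of the integral. It is weaker than requiring the density to be a scalar when $A_\mu$ transforms as a one-form under deformed boosts. The stronger property holds for the twists treated in \cite{MvT}, but we do not claim it in general.

An arbitrary algebra \eqref{coord} need not carry a deformed Lorentz symmetry, but it always has deformed translations. By \eqref{vertex}, every vertex of \eqref{S} is proportional to $\delta(k_1\oplus\dots\oplus k_n)$, so that the deformed momentum is conserved. The same holds for \eqref{SM}, which is built from star-products and functions of the $P_\mu$.

\section{Discussion and conclusion}\label{sec:concl}

We have constructed a $U(N)$ gauge theory on every Lie-algebraic quantum space-time. The straightness condition \eqref{straight} reduces a transporter to $d$ hermitian potentials without breaking gauge covariance, which yields gauge transformations closing on the full star-product. The value of the transporter at $y=-i\xi/2$ absorbs the twist of the trace. The resulting action \eqref{S} has the Maxwell kinetic term and the Yang-Mills commutative limit.

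For the family of Subsection \ref{sec:closed}, we have also given the convergent action \eqref{SM}. It contains the model of \cite{MaW}, for which the Wilson lines cancel. On $\kappa$-Minkowski they do not cancel, and they remove the restriction to $d=5$. Together, \eqref{S} and \eqref{SM} provide the actions for non-cyclic star-products asked for in \cite{Kurkov}.

The results have some limitations. We have not proved convergence in $g$ of the general construction, nor convergence in $\ell$ for non-solvable algebras. The chart and the straightness condition are choices, and we make no uniqueness claim. In particular, we have not shown that \eqref{S} and \eqref{SM} are related by a field redefinition where both are defined. Covariance under deformed boosts, beyond \eqref{inv}, also remains open.

The analysis is classical. Since the kinetic operator is the usual one and \eqref{rec} generates all the vertices, the tadpoles and the UV/IR mixing of these theories can now be studied within a single framework.

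\end{document}
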